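# Cutoff and the product condition for generic mean-field spin systems and low-temperature Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Peres' product condition is equivalent to worst-case total variation cutoff for two families of reversible processes: the Glauber dynamics of a generic mean-field spin system with finitely many spin values, and the low-temperature Langevin diffusion in a generic smooth potential. No convexity, curvature or monotonicity is assumed. We require only that the limiting flow be Morse–Smale. Cutoff and the product condition then hold exactly when the energy landscape has one local minimum, however many saddle points it has. The cutoff time is expressed through the deterministic flow.

Nondegeneracy of the critical points alone is not enough. We construct a Morse potential on the two-dimensional torus whose Langevin diffusion satisfies the product condition, while its distance to equilibrium has a plateau at height $1/2$.

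## 1. Introduction

We characterise cutoff for generic mean-field Glauber dynamics and generic low-temperature Langevin diffusions. These processes are small random perturbations of a flow that descends an energy landscape. Our results allow the landscape to have any number of saddle points, and they concern the worst initial state, which may lie close to an unstable equilibrium.

A family of Markov processes has *cutoff* if its distance to equilibrium falls from one to zero in a time that is negligible compared with the mixing time. For reversible processes, cutoff forces the mixing time to be much larger than the relaxation time. In 2004 Peres proposed that this *product condition* should also be sufficient. There are counterexamples, but the criterion is expected to hold in natural families, and it is an open problem to determine in which; see [14, Chapter 18] and [16]. We answer this question, in the generic case, for the two families below.

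### 1.1. The two models

The first model has $n$ spins with values in $\{1,\dots,q\}$, and its energy is an arbitrary smooth function of the empirical spin distribution. The Curie–Weiss, Potts, Blume–Capel and clock models on the complete graph are of this form. We study the heat-bath dynamics as $n\to\infty$.

The second model is the diffusion $dX_t=-\nabla V(X_t)\,dt+\sqrt{2\varepsilon}\,dB_t$ in fixed dimension, as $\varepsilon\to0$.

In both cases, fluctuations around the limiting flow have a small size $h$, equal to $n^{-1/2}$ or $\sqrt\varepsilon$.

### 1.2. Cutoff and the effect of saddle points

Near a saddle, the process can wait for a time of order $\log(1/h)$, after which the noise selects an exit. Different exits can lead past different saddles, so the time needed to reach the minimum need not be concentrated. Each of these delays has the same order as the mixing time itself.

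We prove that the worst-case distance nevertheless has cutoff if stable and unstable manifolds meet transversally. Transversality allows the effect of late noise to be reproduced by a very small change of the initial point. Any route that the noise can select with appreciable probability can then be forced by a suitable start, up to a negligible loss of time. Without transversality this fails, and so can cutoff.

### 1.3. Relation to earlier work and proof strategy

Peres' criterion is known for birth-and-death chains [6], for trees [4], and for non-negatively curved diffusions [18], which include Langevin dynamics in convex potentials. Pedrotti and Salez [16] prove cutoff when the laws at all times satisfy a good Poincaré inequality. This does not cover our setting, since a process started at a saddle spreads over a macroscopic region.

For mean-field spin systems, cutoff was proved at high temperature for the Ising model by Levin, Luczak and Peres [13], and for the Potts model by Cuff et al. [5]. Kim and Lee [11] rule out cutoff for the Potts model at low temperature. Kovchegov and Otto [12] give sufficient conditions for rapid mixing of general mean-field models.

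Barrera and Jara [3] prove cutoff for small-noise diffusions under a global coercivity condition. Barbour, Brightwell and Luczak [2] treat density-dependent chains started in a compact subset of the basin of a stable equilibrium. See also Jonasson [9] for mean-field processes with small increments. Passage near saddles has been studied by Kifer [10], Bakhtin [1], and Yang, Hu and Li [20]. We know of no earlier worst-case cutoff theorem for a general class of landscapes with saddles.

Our proof does not follow the process from saddle to saddle. It uses two tools from smooth dynamics. The first is shadowing under transversality [15, 17], which replaces a noisy path by a true orbit. The second is the reparametrisation lemma of Yomdin and Gromov [21, 7]. We use it to show that the set of initial points whose orbits are late has a thin boundary. If this set contains no ball slightly smaller than the noise, then the process avoids it with high probability.

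Near the minimum we use established methods: block counts as in [13, 5], and contraction followed by a short smoothing step as in [2].

### 1.4. Organisation of the paper

Section 2 sets up the models, and Section 3 contains the statements. Sections 4 and 5 show when the process reaches a minimum. Section 6 treats mixing near a minimum, and Section 7 proves the two criteria. Section 8 gives the counterexample. Auxiliary results are in the appendices.

## 2. Preliminaries and notations

### 2.1. Mean-field Glauber dynamics

Fix $q\ge2$. Let $\Delta$ be the simplex of probability vectors on $\{1,\dots,q\}$, and identify its affine hull with $\mathbb R^d$, $d=q-1$. Let $H\in C^\infty(\Delta)$, extended smoothly with compact support. For $\sigma\in\{1,\dots,q\}^n$, let $m(\sigma)\in\Delta$ be the vector of spin frequencies, and put
$$\pi(\sigma)\propto\exp\{nH(m(\sigma))\}.$$
Each spin is resampled at rate one from its conditional law under $\pi$. The new value is $a$ with probability $g_a(m(\sigma))+O(1/n)$, where $g_a=e^{\partial_aH}/\sum_{a'}e^{\partial_{a'}H}$. We write $X_t=m(\sigma_t)$ and set
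$$\Phi(x)=\sum_a x_a\log x_a-H(x),\qquad b(x)=g(x)-x,\qquad K=\Delta,\qquad h=n^{-1/2}.$$
In the interior of $\Delta$,
$$\nabla\Phi\cdot b=\sum_a(\log x_a-\log g_a)(g_a-x_a),$$
which is negative unless $b=0$. At a zero of $b$ we have $Db=-\Theta\nabla^2\Phi$, where $\Theta=\operatorname{diag}(g)-gg^{\mathsf T}$ is positive definite on the tangent space.

### 2.2. Langevin dynamics

Let $V$ be smooth on the flat torus $\mathbb T^d$ or on $\mathbb R^d$. The diffusion
$$dX_t=-\nabla V(X_t)\,dt+\sqrt{2\varepsilon}\,dB_t$$
is reversible for $\pi\propto e^{-V/\varepsilon}$. Set $\Phi=V$, $b=-\nabla V$ and $h=\sqrt\varepsilon$.

On the torus, take $K=\mathbb T^d$ and interpret small differences through local lifts. On $\mathbb R^d$, assume that $x\cdot\nabla V(x)\ge c|x|^{2+a}$ for $|x|\ge R$, with $a,c>0$, and take $K=\{|x|\le R\}$. In defining the flow we cut $b$ off outside $\{|x|\le R+1\}$, which does not affect orbits starting near $K$.

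### 2.3. The limiting flow

Let $\varphi_t$ be the flow of $b$ and put $F=\varphi_1$. In both models $F$ is a smooth diffeomorphism, the derivatives of $F^{\pm1}$ of each positive order are bounded, and $F(K)\subset\operatorname{int}K$. On $K$ we have $\Phi\circ F<\Phi$, except at critical points of $\Phi$.

The model is **Morse–Smale** if all critical points of $\Phi$ are nondegenerate, and the unstable manifold of each is transverse to the stable manifold of every other.

In that case $F$ has finitely many fixed points in $K$, all hyperbolic. Every forward orbit in $K$, and every backward orbit that stays in $K$, converges to one of them. The sinks form the set $\mathcal S$ of local minima of $\Phi$, and their basins are dense in $K$. Orbits near $\mathcal S$ approach it exponentially fast. Moreover,
$$\operatorname{dist}(x_k,\mathcal S)\le C\Big(\operatorname{dist}(x_0,\mathcal S)+\sum_{j<k}|x_{j+1}-F(x_j)|\Big)\tag{1}$$
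for every sequence $(x_j)$ for which the right-hand side is small.

Call a ball $B(x,r)$ with $x\in K$ **slow at time** $\ell\in\mathbb N_0$ if
$$\operatorname{dist}(F^\ell y,\mathcal S)>r\qquad\text{for all }y\in B(x,r).$$
Let $\tau(r)$ be the largest $\ell$ at which some ball of radius $r$ is slow. Lemma 2 shows that $\tau(r)\asymp\log(1/r)$.

### 2.4. Notations

Let $P_t$ be the semigroup of the full process, and let $t_{\rm rel}$ be its inverse spectral gap. Put
$$\mathscr D(t)=\sup_x d_{\rm TV}(P_t(x,\cdot),\pi),\qquad t_{\rm mix}(\eta)=\inf\{t:\mathscr D(t)\le\eta\},\qquad t_{\rm mix}=t_{\rm mix}(1/4).$$
*Cutoff* means that $t_{\rm mix}(\eta)/t_{\rm mix}\to1$ for all $\eta\in(0,1)$. The *product condition* means that $t_{\rm mix}/t_{\rm rel}\to\infty$.

We write $L=\log(1/h)$, and all limits are as $h\to0$. The abbreviation *whp* means with probability tending to one, uniformly over the initial states under consideration. Constants $c,C$ do not depend on $h$, and constants multiplying the small parameter $\delta$ do not depend on $\delta$.

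## 3. Main results

### 3.1. The cutoff criteria

**Theorem 1 (Mean-field spin systems).** *For a Morse–Smale mean-field model, the following are equivalent:*

1. *the Glauber dynamics has cutoff;*
2. *the product condition holds;*
3. *$\Phi$ has exactly one local minimum.*

*When they hold, for every $\eta\in(0,1)$,*
$$t_{\rm mix}(\eta)=\max\Big\{\tau(n^{-1/2}),\ \tfrac12\log n\Big\}+o(\log n).$$
*Otherwise $t_{\rm mix}\asymp t_{\rm rel}$.*

**Theorem 2 (Langevin dynamics).** *For a Morse–Smale potential $V$, the same three statements are equivalent for the Langevin diffusion. When they hold, for every $\eta\in(0,1)$,*
$$t_{\rm mix}(\eta)=\tau(\sqrt\varepsilon)+o(\log(1/\varepsilon)).$$
*Otherwise $t_{\rm mix}\asymp t_{\rm rel}$.*

Both theorems are proved in Section 7. The argument gives neither the order of the cutoff window nor a profile, and we do not claim that $\tau(r)/\log(1/r)$ converges.

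### 3.2. The role of transversality

**Proposition 1 (Genericity).** *The Morse–Smale property holds for a residual set of $H\in C^\infty(\Delta)$ and for a residual set of $V\in C^\infty(\mathbb T^d)$. On $\mathbb R^d$, it holds for a residual set of the smooth potentials that agree outside $K$ with a given admissible one.*

The proof is in Appendix C. Transversality is automatic when $\Phi$ is Morse and at most one critical point is not a local extremum. An example is $V(x)=(|x|^2-1)^2-\theta x_1$ on $\mathbb R^2$, for small $\theta>0$.

**Theorem 3 (A plateau at a saddle connection).** *There is a smooth Morse potential on $\mathbb T^2$, with one local minimum, such that $t_{\rm rel}=O(1)$ and*
$$\mathscr D(sL)\longrightarrow\tfrac12\qquad\text{for every }s\in(31/5,\,19/3).$$
*In particular, the product condition holds and there is no cutoff.*

The construction is in Section 8.

### 3.3. Localisation near the minima

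The main step uses only the following property of the process at integer times. Put $e_k=X_{k+1}-F(X_k)$.

**Assumption 1 (Small noise).** The sequence $(X_k)$ is a Markov chain on a subset of $K$ that comes within $h$ of every point of $K$. There is a Lipschitz map $\Gamma$ from $K$ to the positive definite matrices such that, given $X_k=x$ and uniformly in $x$,
$$\mathbb E|e_k|^2\le Ch^2,\qquad W_1\big(\operatorname{Law}(e_k/h),\mathcal N(0,\Gamma(x))\big)\le Ch^{1/3}.$$

Here $W_1$ is the Wasserstein distance. Appendix A verifies the assumption for both models.

**Proposition 2 (Localisation).** *Suppose that the model is Morse–Smale and that Assumption 1 holds. There is $C_*$ such that, for every sufficiently small $\delta>0$:*

*(a) for some initial state and some integer $k\ge\tau(h)-C_*\delta L$, whp $\operatorname{dist}(X_k,\mathcal S)>h^{1-\delta}$;*

*(b) from every initial state, whp $\operatorname{dist}(X_k,\mathcal S)\le h^{1-\delta}$ for all integers $k\in[\tau(h)+C_*\delta L,\,L^2]$.*

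The proof occupies Sections 4 and 5.

## 4. Deterministic estimates for the flow

The Morse–Smale property is assumed throughout Sections 4–7.

### 4.1. Shadowing of late errors

**Lemma 1.** *There are $\gamma,C>0$ with the following property. Let $x_0,\dots,x_\ell\in K$ have errors $e_k=x_{k+1}-F(x_k)$ that vanish for $k<s$, where $s\ge0$. If $\mathcal E=\sum_k|e_k|\le\gamma$, then there is a point $y$ such that*
$$|F^ky-x_k|\le Ce^{-\gamma(s-k)_+}\mathcal E,\qquad0\le k\le\ell.$$

*Proof.* We begin with a linear statement. There are $\gamma_0,C_0>0$ such that, whenever $|e_k|\le\gamma_0$ and $\|A_k-DF(x_k)\|\le\gamma_0$ for all $k$, the operator
$$\mathcal T(v_0,\dots,v_\ell)=(v_{k+1}-A_kv_k)_{0\le k<\ell}$$
has a linear right inverse whose $\ell^1$ operator norm is at most $C_0$. By duality, it suffices to show that
$$\max_k|\xi_k|\le C\max_{0\le k\le\ell}|\xi_k-A_k^{\mathsf T}\xi_{k+1}|\qquad\text{whenever }\xi_0=\xi_{\ell+1}=0.$$

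Suppose this fails. Then there are examples with $\gamma_0\to0$ and $\max_k|\xi_k|=1$, in which the maximum on the right tends to zero. Shift the index so that $|\xi_0|=1$, and pass to a subsequential limit. We obtain a true orbit $(x_k)$ in $K$ and a bounded nonzero solution of $\xi_k=DF(x_k)^{\mathsf T}\xi_{k+1}$.

If an endpoint stays at bounded distance from the new origin, the limiting solution vanishes there. It then vanishes everywhere, because $DF$ is invertible. So the orbit is indexed by $\mathbb Z$ and runs from a fixed point $p$ to a fixed point $p'$. If $v$ is tangent at $x_0$ to the stable manifold of $p'$, then
$$\xi_0\cdot v=\xi_k\cdot DF^k(x_0)v\longrightarrow0\qquad(k\to\infty).$$
Likewise $\xi_0$ annihilates the tangent space of the unstable manifold of $p$. These two spaces span $\mathbb R^d$, by transversality or, if $p=p'$, by hyperbolicity. Thus $\xi_0=0$, a contradiction.

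Now put $w_k=e^{\gamma(s-k)_+}$, and look for an orbit of the form $x_k+v_k/w_k$. Since $w_{k+1}e_k=e_k$, the orbit equation reads
$$v_{k+1}-\frac{w_{k+1}}{w_k}DF(x_k)v_k=-e_k+w_{k+1}N_k(v_k/w_k),$$
where $N_k(v)=F(x_k+v)-F(x_k)-DF(x_k)v$. For small $\gamma$, the linear statement applies to the left-hand side. Since $1\le w_{k+1}\le w_k$, the last term vanishes at $v=0$ and has Lipschitz constant $O(\mathcal E)$ on the $\ell^1$ ball of radius $2C_0\mathcal E$. After decreasing $\gamma$, the contraction principle gives a solution in this ball. ∎

### 4.2. Dependence of the slow time on the radius

**Lemma 2.** *For all sufficiently small $r$ and all $r'\le r$,*
$$c\log(1/r)\le\tau(r)\le C\log(1/r),\qquad\tau(r)\le\tau(r')\le\tau(r)+C\log(r/r')+C.$$

*Proof.* Monotonicity is clear from the definition. For the lower bound, fix $x\in K\setminus\mathcal S$ and use $\operatorname{dist}(F^\ell y,\mathcal S)\ge C^{-\ell}\operatorname{dist}(y,\mathcal S)$ for $y$ near $x$.

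For fixed $r$, choose finitely many points in the basins of $\mathcal S$ so that every ball $B(x,r)$, $x\in K$, contains one of them. Their orbits converge to $\mathcal S$, so $\tau(r)<\infty$. All remaining claims follow by iteration once we show that $\tau(r/2)\le\tau(r)+C$.

Let $s$ be a large constant, and suppose that $B(x,r/2)$ is slow at a time $\ell>2s+1$. Put $x'=F^{s+1}x$ and take $y'\in B(x',r)$. For small $r$ we have $y'\in K$. Apply Lemma 1 to the sequence
$$x,\ Fx,\ \dots,\ F^sx,\ y',\ Fy',\ \dots$$
This gives a point $y$ with $|y-x|\le Ce^{-\gamma s}r<r/2$ and $|F^{j+s+1}y-F^jy'|\le Cr$ for $j=\ell-2s-1$.

If $\operatorname{dist}(F^jy',\mathcal S)\le r$, then $F^{\ell-s}y$ is within $(C+1)r$ of $\mathcal S$. For $s$ large, $F^\ell y$ is then within $r/2$ of $\mathcal S$, which contradicts slowness. Hence $B(x',r)$ is slow at time $\ell-2s-1$. ∎

### 4.3. The boundary of the slow set

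Define
$$\Sigma_{\ell,r}=\{y\in K:\operatorname{dist}(F^\ell y,\mathcal S)=r\}.$$

**Lemma 3.** *Fix $C_1,\theta>0$. For all sufficiently small $h$, all $\ell\le C_1L$, all $r\le h$ and all $x$,*
$$\operatorname{vol}\{z\in B(x,h):\operatorname{dist}(z,\Sigma_{\ell,r})\le2r\}\le h^{d-1-\theta}\,r.$$

*Proof.* For $d=1$, the set $\Sigma_{\ell,r}$ has at most $2|\mathcal S|$ points and the claim is immediate. Let $d\ge2$. Given an integer $\kappa$, call a set a *cell* if it lies in the image of a map $[0,1]^{d-1}\to\mathbb R^d$ whose derivatives of orders $1,\dots,\kappa$ are bounded by one. We use the following result; see [21] and [7, Lemma 3.4].

> **Yomdin–Gromov lemma.** If the derivatives of orders $1,\dots,\kappa$ of $G:\mathbb R^d\to\mathbb R^d$ are bounded by $M\ge1$, then the image of a cell under $G$, intersected with a unit ball, is covered by at most $C_\kappa M^{(d-1)/\kappa}$ cells. The constant $C_\kappa$ depends only on $\kappa$ and $d$.

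Fix $\beta>0$, and let $\Lambda\ge2$ bound $\|DF^{-1}\|$. Choose $\kappa$ so that $d/\kappa\le\beta$ and $\Lambda^{d/\kappa}\le e^\beta$. Next choose $N$ so that $C_\kappa\le e^{\beta N}$. Finally choose $\rho\in(0,1)$ so small that:

- the map $G(u)=\rho^{-1}F^{-N}(\rho u)$ has derivatives of orders $1,\dots,\kappa$ bounded by $\Lambda^N$;
- $F^N$ maps no point within $\rho$ of one fixed point to within $\rho$ of another;
- on the torus, $\Lambda^N\rho$ is small enough that we can work in local lifts.

Write $\ell=jN+i$ with $0\le i<N$. Fix a finite $\rho$-net of $K$ containing the fixed points. To each $y\in\Sigma_{\ell,r}$ assign an *itinerary* $(c_0,\dots,c_j)$ of net points with $|F^{kN}y-c_k|\le\rho$, choosing a fixed point whenever possible.

Away from the $\rho$-neighbourhoods of the fixed points, $F^N$ lowers $\Phi$ by a definite amount. Hence at most $J$ entries of an itinerary are not fixed points, where $J$ does not depend on $\ell$. An itinerary therefore changes value at most $2J$ times, and the number of itineraries is polynomial in $\ell$.

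Fix an itinerary and dilate space by $1/\rho$. The point $F^{jN}y$ lies in the image under $F^{-i}$ of $|\mathcal S|$ spheres of radius $r$. This image is covered by a number of cells that is bounded independently of $r$ and $\ell$. Apply $G$ a total of $j$ times, intersecting each time with the unit ball prescribed by the itinerary. Each step multiplies the number of cells by at most $e^{2\beta N}$. Undoing the dilation and summing over itineraries, we cover $\Sigma_{\ell,r}$ by at most $C_\beta e^{3\beta\ell}$ cells.

Apply the Yomdin–Gromov lemma once more, to the dilation by $1/(3h)$. It shows that $\Sigma_{\ell,r}\cap B(x,3h)$ is covered by $C_\beta e^{3\beta\ell}h^{-\beta}$ cells scaled by $3h$. Each of these is covered by $C(h/r)^{d-1}$ balls of radius $r$. The volume in the statement is thus at most
$$C_\beta\,h^{-(3C_1+1)\beta}\,h^{d-1}r.$$
Choose $\beta<\theta/(3C_1+1)$. ∎

## 5. Localisation of the process

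*Proof of Proposition 2.* By Assumption 1 and Markov's inequality, whp
$$\mathcal E:=\sum_{k\le L^2}|e_k|\le h^{1-\delta/2}.\tag{2}$$

**Part (a).** Put $r=h^{1-2\delta}$ and $k=\tau(r)$. By Lemma 2, $k\ge\tau(h)-C_*\delta L$. Let $B(x,r)$ be slow at time $k$, and start the chain within $h$ of $x$. On the event (2), Lemma 1 with $s=0$ gives a point $y\in B(x,r)$ with $|F^ky-X_k|\le C\mathcal E$. Consequently,
$$\operatorname{dist}(X_k,\mathcal S)>r-C\mathcal E>h^{1-\delta}.$$

**Part (b).** After one step, the chain is whp in a fixed compact subset of $\operatorname{int}K$. We may therefore assume that it starts at a point $x$ of this subset. Put
$$r=h^{1+\delta},\qquad\ell=\tau(r)+1,\qquad s=\lceil2\delta L/\gamma\rceil,\qquad z=F^{-s}(X_s).$$
By Lemma 2, $\ell\le\tau(h)+C\delta L$, and $s\le\ell$ if $\delta$ is small. The random point $z$ records the noise of the first $s$ steps as a change of initial condition.

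*Step 1: $z$ is spread on the scale $h$.* Choose successive couplings as in Assumption 1. They give independent standard Gaussian vectors $Z_k$ such that
$$\mathbb E\big|e_k-h\Gamma(X_k)^{1/2}Z_k\big|\le Ch^{4/3}.$$
For $k\le s$, the first two derivatives of $F^{\pm k}$ are bounded by $e^{Cs}\le h^{-C\delta}$. In particular, $\|X_k-F^kx\|_{L^2}\le h^{1-C\delta}$. Apply Taylor's formula to each term of
$$z-x=\sum_{k<s}\big[F^{-k-1}(X_{k+1})-F^{-k-1}(F(X_k))\big].$$
Since $\Gamma^{1/2}$ is Lipschitz, we get
$$\mathbb E|z-x-hZ|\le h^{4/3-C\delta},\qquad Z=\sum_{k<s}DF^{-k-1}(F^{k+1}x)\,\Gamma(F^kx)^{1/2}Z_k.$$
The vector $Z$ is centred Gaussian. Its covariance is at most $h^{-C\delta}I$, and the term $k=0$ shows that it is at least $cI$. For small $\delta$, it follows that whp
$$|z-x-hZ|\le r\qquad\text{and}\qquad B(z,r)\subset K.$$

*Step 2: the ball $B(z,r)$ misses $\Sigma_{\ell,r}$.* Write $Z$ as the sum of an $\mathcal N(0,cI)$ vector and an independent vector, and condition on the latter. Cover space by a lattice of balls of radius $h$, sum the Gaussian density over them, and apply Lemma 3 with $\theta=\delta/2$. This gives
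$$\mathbb P\big(\operatorname{dist}(x+hZ,\Sigma_{\ell,r})\le2r\big)\le Ch^{-d}\,h^{d-1-\delta/2}\,r=Ch^{\delta/2}.$$
Thus whp $B(z,r)$ lies in $K$ and misses $\Sigma_{\ell,r}$. By connectedness, $\operatorname{dist}(F^\ell y,\mathcal S)-r$ then has constant sign on this ball. The sign cannot be positive, since $\ell>\tau(r)$. Hence whp
$$\operatorname{dist}(F^\ell y,\mathcal S)<r\qquad\text{for all }y\in B(z,r).\tag{3}$$

*Step 3: the later noise does not matter.* Apply Lemma 1 to the sequence
$$z,\ Fz,\ \dots,\ F^sz=X_s,\ X_{s+1},\ \dots,\ X_\ell.$$
It lies in $K$, and its errors vanish before time $s$. On the event (2), we obtain a point $y$ with
$$|y-z|\le Ce^{-\gamma s}\mathcal E\le Ch^{1+3\delta/2}<r,\qquad|F^\ell y-X_\ell|\le C\mathcal E.$$
By (3), $\operatorname{dist}(X_\ell,\mathcal S)\le r+C\mathcal E$. Finally, (1) gives $\operatorname{dist}(X_k,\mathcal S)\le h^{1-\delta}$ for $\ell\le k\le L^2$. ∎

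## 6. Mixing near a local minimum

### 6.1. The diffusion

**Lemma 4.** *Let $p$ be a nondegenerate local minimum of $V$. There is $C$ such that, for small $\delta>0$ and $t\ge C\delta L+1$,*
$$\sup_{|x-p|\le h^{1-\delta}}d_{\rm TV}\big(P_t(x,\cdot),P_t(p,\cdot)\big)\longrightarrow0.$$

*Proof.* Choose a ball $U$ around $p$ on which $\nabla^2V\ge\lambda I$, with $\lambda>0$. In $U$, the drift of $|X-p|^2$ is at most $Ch^2$. So both processes whp stay in the concentric ball of half the radius until time $L^2$. Drive them with the same Brownian motion. At time $2\delta L/\lambda$, their difference $D$ whp satisfies $|D|\le h^{1+\delta}$.

Restart time, and consider $\widetilde X_u=X_u+(1-u)D$ for $0\le u\le1$. This process starts at $X_0+D$ and ends at $X_1$. Inside $U$, its drift differs from $b(\widetilde X_u)$ by at most $C|D|$. Girsanov's theorem and Pinsker's inequality bound the distance between the two laws at time one by $C|D|/h+o(1)=o(1)$. This distance cannot increase later. ∎

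### 6.2. Block counts for the spin system

Partition the sites into blocks $A_i$, at most $q$ in number, with proportions $\alpha_i=|A_i|/n$. Let $W_{ia}$ be $1/n$ times the number of sites of $A_i$ with spin $a$. Put
$$Y_{ia}=W_{ia}-\alpha_iX_a.$$
The matrix $W$ is a Markov chain. For each $i$ and $a\ne a'$, it jumps by $J/n$, where $J=\mathbf e_{ia'}-\mathbf e_{ia}$, at rate
$$n\,r_J(W),\qquad r_J(W)=W_{ia}\,g_{a'}(X)+O(1/n).$$
In the coordinates $(X,Y)$, its drift is $(b(X),-Y)+O(1/n)$. Its quadratic variation grows at rate $O(1/n)$. Therefore
$$\|Y_t-e^{-t}Y_0\|_{L^2}\le Ch.\tag{4}$$
Under any exchangeable law, the hypergeometric variance formula gives
$$\mathbb E|Y|^2\le Ch^2.\tag{5}$$

**Lemma 5.** *Fix $p\in\mathcal S$ and $c_0>0$, and suppose that all $\alpha_i\ge c_0$. Put $w_*=(\alpha_ip_a)_{i,a}$. There is $C$ such that, for small $\delta>0$ and $t\ge C\delta L+1$, the laws of $W_t$ from any two states within $h^{1-\delta}$ of $w_*$ are at total variation distance $o(1)$, uniformly in the states and the partition.*

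*Proof.* The matrix $Db(p)$ is stable. Hence there are a Euclidean norm $\|\cdot\|$ and a ball $U$ around $w_*$ in which the vector field $(b(X),-Y)$ is contracting at some rate $\lambda>0$. We may also assume that $r_J\ge c$ on $U$ for every $J$. In $U$, the drift of $\|W-w_*\|^2$ is at most $C/n$. So chains started near $w_*$ whp stay in the concentric ball of half the radius until time $L^2$.

*Contraction.* Couple two copies so that each jump is made simultaneously at the smaller of its two rates. Their difference $D$ has jumps of size $O(1/n)$, at total rate at most $C(n\|D\|+1)$. Until either copy leaves $U$, the drift of $\|D\|^2$ is at most
$$-2\lambda\|D\|^2+C\|D\|/n+C/n^2\le-\lambda\|D\|^2+C/n^2.$$
At time $6\delta L/\lambda$, the second moment of $D$ on the event of no exit is thus at most $Ch^{2+4\delta}$. So whp $\|D\|\le h^{1+\delta}$.

*Smoothing.* Let $w,w'$ be the two states reached. We can write
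$$w-w'=\frac1n(J_1+\dots+J_k),\qquad k\le Cn^{(1-\delta)/2},$$
where the $J_j$ are allowed jumps. Run $W$ from $w$, and attach to each $j$ an independent exponential clock of rate $\log n$. Let $\widetilde W_u$ be $W_u$ minus the sum of $J_j/n$ over the clocks that have not rung by time $u$. Then $\widetilde W_0=w'$, and $\widetilde W_1=W_1$ with probability at least $1-k/n$.

Inside $U$, the process $\widetilde W$ makes the jump $J/n$ with an intensity $\varrho_J$ that differs from $nr_J(\widetilde W)$ by at most $Ck\log n$. Stop at time one or at the exit from $U$. The relative entropy of the law of $\widetilde W$ with respect to that of the chain started at $w'$ is at most
$$\mathbb E\int\sum_J\frac{(\varrho_J-nr_J(\widetilde W_u))^2}{nr_J(\widetilde W_u)}\,du\le\frac{C(k\log n)^2}{n}\longrightarrow0.$$
Pinsker's inequality completes the proof. ∎

## 7. Proofs of the cutoff criteria

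Put $t_*=\tau(h)$ for the diffusion, and $t_*=\max\{\tau(h),L\}$ for the spin system. In the latter case $L=\frac12\log n$. By Lemma 2, $t_*\asymp L$.

### 7.1. Reduction to finitely many laws

**Lemma 6.** *For every small $\delta>0$, there are a time $T\le t_*+C\delta L$, probability measures $(\nu_p)_{p\in\mathcal S}$ and probability vectors $(a_p(x))_{p\in\mathcal S}$ such that*
$$\sup_x d_{\rm TV}\Big(P_T(x,\cdot),\sum_{p\in\mathcal S}a_p(x)\nu_p\Big)\longrightarrow0.$$

*Proof.* The diffusion is whp in $K$ at time $\lceil\delta L\rceil$, by Appendix A. Apply Proposition 2(b) and then Lemma 4, with $\nu_p=P_{C\delta L+1}(p,\cdot)$.

Now consider the spin system. Since $g$ is bounded below, all spin frequencies at time one whp exceed a constant $c_0>0$. Condition on the configuration at that time, and let $A_i$ be the set of sites that then have spin $i$. From this time on, the law of the configuration is invariant under permutations within blocks. It is therefore uniform given $W$, and two laws with this property have the same total variation distance as their block counts.

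Run for a further time $\lceil t_*+C_*\delta L\rceil$. By Proposition 2(b) and (4), whp $W$ is within $h^{1-2\delta}$ of $(\alpha_ip_a)_{i,a}$ for some $p\in\mathcal S$.

Let $\mu_p$ be uniform on the configurations with one fixed frequency vector within $h$ of $p$. This law does not depend on the blocks. By (5), its block counts whp satisfy the same bound. Lemma 5, applied with $2\delta$, now gives the claim with $\nu_p=\mu_pP_{C\delta L+1}$. ∎

### 7.2. Proofs of Theorems 1 and 2

*Cutoff implies the product condition.* By reversibility and interpolation, the $L^2(\pi)$ norm of $P_t-\pi$ is at most its $L^\infty$ norm. Thus $e^{-t/t_{\rm rel}}\le2\mathscr D(t)$, and so
$$t_{\rm mix}(\eta)\ge t_{\rm rel}\log\frac1{2\eta}.\tag{6}$$
Under cutoff, $\liminf t_{\rm mix}/t_{\rm rel}\ge\log(1/2\eta)$ for every $\eta$, which is the product condition.

*One local minimum implies cutoff.* In this case Lemma 6 says that all the laws $P_T(x,\cdot)$ are within $o(1)$ of one another. Since $\pi$ is an average of them,
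$$\mathscr D(t_*+C\delta L)\longrightarrow0.$$

For the lower bound, apply Proposition 2(b) to the stationary process, after the entrance into $K$ in the case of $\mathbb R^d$. This shows that $\operatorname{dist}(X,\mathcal S)\le h^{1-\delta}$ whp under $\pi$. Comparing with Proposition 2(a), we obtain
$$\mathscr D(\tau(h)-C_*\delta L)\longrightarrow1.$$

For the spin system, also take two blocks whose sizes differ by at most one, and start with spin $i$ on $A_i$. Then $Y_{11}=1/4+o(1)$ initially. By (4), whp $Y_{11}\ge h^{1-\delta}/8$ at time $(1-\delta)L$. By (5), this event has probability $o(1)$ under $\pi$. Hence $\mathscr D((1-\delta)L)\to1$.

Since $\delta$ is arbitrary, $t_{\rm mix}(\eta)=t_*+o(L)$ for every $\eta\in(0,1)$.

*Several local minima exclude the product condition.* By (1) and (2), processes started within $h$ of two different minima whp remain near them at time $\lfloor L^2\rfloor$. Thus $\mathscr D(\lfloor L^2\rfloor)\ge1/2-o(1)$, and $t_{\rm mix}\ge\lfloor L^2\rfloor$.

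On the other hand, Lemma 6 and Lemma 7 of Appendix B give $t_{\rm mix}\le C(L+t_{\rm rel})$. Together these bounds yield $t_{\rm mix}\le Ct_{\rm rel}$. The reverse inequality follows from (6). ∎

## 8. A saddle connection without cutoff

### 8.1. The potential

Let $u,v$ be smooth, even, $2\pi$-periodic functions. Suppose that both equal $1$ at $0$, equal $-1$ at $\pi$, and have negative derivative on $(0,\pi)$. Suppose also that
$$u''(0)=-10,\qquad u''(\pi)=1,\qquad v''(0)=-\tfrac15,\qquad v''(\pi)=1.$$
Let $\chi\ge0$ be smooth, supported in a small disc around $(3\pi/2,\pi)$, and positive at its centre. For small $\theta>0$, put
$$V(x,y)=(2+u(x))\,v(y)+\theta\,\chi(x,y)\sin y.$$
There are exactly four critical points. The linearised flow at each is diagonal, with the following rates.

| point | $V$ | rate in $x$ | rate in $y$ |
|---|---|---|---|
| $p_0=(0,0)$ | $3$ | $10$ | $3/5$ |
| $p_1=(\pi,0)$ | $1$ | $-1$ | $1/5$ |
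| $p_2=(\pi,\pi)$ | $-1$ | $1$ | $-1$ |
| $p_3=(0,\pi)$ | $-3$ | $-10$ | $-3$ |

Both unstable branches of $p_1$ run along the line $x=\pi$ to $p_2$, so transversality fails.

Both unstable branches of $p_2$ end at the minimum $p_3$. The *straight* branch is the segment $y=\pi$, $0<x<\pi$. The other, *bent*, branch crosses the support of $\chi$. On the line $y=\pi$ we have $\dot y=\theta\chi\ge0$, so this branch leaves the line and does not return to it in finite time.

### 8.2. Proof of Theorem 3

For a Morse potential on a closed manifold, there is $c>0$ such that, for small $\varepsilon$, the number of eigenvalues of $-\varepsilon\Delta+\nabla V\cdot\nabla$ in $[0,c)$ equals the number of local minima [8]. Hence $t_{\rm rel}=O(1)$.

Fix a small $\delta>0$. Around each $p_i$ choose a small outer square and a much smaller inner square. A *visit* to $p_i$ begins on entering the inner square and ends on leaving the outer one. We take the outer square so small that each centred coordinate satisfies
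$$d\xi=\lambda_t\xi\,dt+\sqrt2\,h\,dB_t$$
in it, with $\lambda_t$ within a factor $1\pm\delta$ of its tabulated rate $\lambda$. Then $|\xi|$ lies between two reflected Ornstein–Uhlenbeck processes with rates $(1\pm\delta)\lambda$. Consequently, whp the following hold during a visit, for times up to $10L$.

- If $\lambda>0$, the visit ends within time $(1/\lambda+C\delta)L$. If also $|\xi_0|\le h^{1-2\delta}$, then $\xi$ needs time at least $(1/\lambda-C\delta)L$ to reach the side of the outer square.
- If $\lambda<0$, then
$$|\xi_0|e^{(1+\delta)\lambda t}-h^{1-\delta}\le|\xi_t|\le|\xi_0|e^{(1-\delta)\lambda t}+h^{1-\delta}.$$
- If $\lambda=-1$ and the visit lasts at least $3L$, then $\xi$ hits zero before time $3L$.

Outside the visits, the process whp follows the flow to within $h^{1-\delta}$ and reaches an inner square in bounded time. At the end of a visit, $V$ is whp lower than everywhere in the corresponding inner square. So whp the critical points are visited in order of decreasing $V$, each at most once.

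*Upper bound.* Start anywhere. A visit to $p_0$ takes at most $(1/10+C\delta)L$. Suppose first that $p_1$ is not visited, or that its visit lasts less than $3L$. Then the process is whp within $h^{1-C\delta}$ of $p_3$ by time
$$\big(\tfrac1{10}+3+1+\tfrac13+C\delta\big)L<5L.$$

Suppose instead that the visit to $p_1$ lasts at least $3L$. It lasts at most $(5+C\delta)L$, and during it the process hits the line $x=\pi$. The process then follows this line and begins its visit to $p_2$ with $|x-\pi|\le h^{1-2\delta}$. That visit lasts $(1+O(\delta))L$ and ends with $|y-\pi|\le h^{1-C\delta}$.

Reflect the path in the line $x=\pi$ after it hits this line. The potential is symmetric in the region traversed up to the exit from $p_2$. Hence the two branches are taken with equal probabilities, up to $o(1)$.

On the straight branch, the bound $|y-\pi|\le h^{1-C\delta}$ persists. At $p_3$, only the coordinate $x$ still has to relax, which takes $(1/10+C\delta)L$.

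In all cases, therefore, the process is within $h^{1-C\delta}$ of $p_3$ at time
$$\big(\tfrac1{10}+5+1+\tfrac1{10}+C\delta\big)L$$
with probability at least $1/2-o(1)$. By Laplace's method, $\pi$ is concentrated within $h^{1-\delta}$ of $p_3$. Lemma 4 does not use transversality, and it gives
$$\limsup\mathscr D\big((31/5+C\delta)L\big)\le\tfrac12.$$

*Lower bound.* Start at $p_1$. The visits to $p_1$ and $p_2$ last at least $(5-C\delta)L$ and $(1-C\delta)L$. With probability $1/2-o(1)$, the process takes the bent branch. It then begins its visit to $p_3$ with $|y-\pi|$ bounded below independently of $h$, and $|y-\pi|$ stays above $h^{1-\delta}$ for a further time $(1/3-C\delta)L$. Hence
$$\liminf\mathscr D\big((19/3-C\delta)L\big)\ge\tfrac12.$$
Since $\delta$ is arbitrary and $\mathscr D$ is nonincreasing, the theorem follows. ∎

## Appendix A. Verification of the small-noise assumption

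In both models we shall obtain
$$\Gamma(x)=\int_0^1G_t\,\mathsf a(\varphi_tx)\,G_t^{\mathsf T}\,dt,\qquad G_t=D\varphi_{1-t}(\varphi_tx),$$
with $\mathsf a$ smooth and positive definite on $K$.

### A.1. The diffusion

By Grönwall's inequality and Taylor's formula,
$$X_1-F(x)=\sqrt2\,h\int_0^1G_t\,dB_t+O\Big(h^2\sup_{t\le1}|B_t|^2\Big)$$
on the event that $h\sup_{t\le1}|B_t|$ is less than a small constant. The complementary event has probability $O(e^{-c/h^2})$. This gives Assumption 1 on the torus, with $\mathsf a=2I$.

On $\mathbb R^d$, replace $X_{k+1}$ by $F(X_k)$ whenever it falls outside $K$. The modified chain satisfies Assumption 1. From any point of $K$, it whp agrees with the original chain for $L^2$ steps.

It remains to treat initial points outside $K$. By Itô's formula and Jensen's inequality, $f(t)=\mathbb E_x|X_t|^2$ satisfies $f'\le C-cf^{1+a/2}$ for $\varepsilon\le1$. So $\sup_x\mathbb E_x|X_1|^2\le C$. The uncut flow carries any fixed ball into the interior of $K$ in bounded time, and the diffusion whp follows it. Thus, for every $R'$,
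$$\limsup\ \sup_x\mathbb P_x\big(X_{\lceil\delta L\rceil}\notin K\big)\le C/R'^2,$$
and the left-hand side is zero.

### A.2. The spin system

The process $X$ jumps by $(\mathbf e_{a'}-\mathbf e_a)/n$ at rate $n(X_ag_{a'}(X)+O(1/n))$. Construct each type of jump by thinning a Poisson measure of intensity $n\,dt\,du$. Then
$$X_t=x+\int_0^tb(X_s)\,ds+M_t+O(1/n),$$
where $M$ is a martingale. Doob's and Grönwall's inequalities give $\mathbb E\sup_{t\le1}|X_t-\varphi_tx|^2\le Ch^2$.

Let $\overline M$ be the martingale built from the same Poisson measures, with the deterministic rates $n(\varphi_tx)_a\,g_{a'}(\varphi_tx)$. Then
$$\mathbb E|M_1-\overline M_1|^2\le\frac Cn\Big(\sup_{t\le1}\mathbb E|X_t-\varphi_tx|+\frac1n\Big)\le Ch^3.$$
Linearising around the flow, we obtain
$$\mathbb E\Big|X_1-F(x)-\int_0^1G_t\,d\overline M_t\Big|\le Ch^{3/2}.$$

Write each Poisson measure as a sum of $n$ independent copies of unit intensity. The stochastic integral becomes the average of $n$ independent, identically distributed, centred vectors with bounded third moments. Their covariance is $\Gamma(x)$, with
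$$\mathsf a(x)=\sum_{a\ne a'}x_ag_{a'}(x)\,(\mathbf e_{a'}-\mathbf e_a)(\mathbf e_{a'}-\mathbf e_a)^{\mathsf T}.$$
This matrix is positive definite on the tangent space, because some $x_a\ge1/q$ and $g$ is bounded below.

Mollify a Lipschitz test function at scale $\theta$ and apply Lindeberg's replacement argument. The $W_1$ distance from the normalised sum to $\mathcal N(0,\Gamma(x))$ is at most $C(\theta+\theta^{-2}n^{-1/2})$. Taking $\theta=n^{-1/6}=h^{1/3}$ gives Assumption 1.

## Appendix B. Semigroups of almost finite rank

**Lemma 7.** *Let $P_t$ be reversible for $\pi$, with $P_t(x,\cdot)\ll\pi$ for all $x$ and all $t>0$. Suppose that each $P_T(x,\cdot)$ is within total variation distance $1/16$ of a mixture of $J$ fixed probability measures. Then $t_{\rm mix}\le C_J(T+t_{\rm rel})$.*

*Proof.* Put $t=T+2t_{\rm rel}$, and let $Q=P_t-\pi$ act on bounded measurable complex functions with the supremum norm. By hypothesis $Q=R+E$, where $R$ has rank at most $J+1$, $\|R\|\le2$ and $\|E\|\le1/8$.

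By absolute continuity, every nonzero eigenvalue of $Q$ is also an eigenvalue on $L^2(\pi)$. It therefore has modulus at most $e^{-2}<1/4$.

For $|z|>1/4$, write
$$z-Q=(z-E)(I-R_z),\qquad R_z=(z-E)^{-1}R,\qquad\|R_z\|\le16.$$
The function $\det(I-R_z)$ is holomorphic on $\{|z|>1/4\}\cup\{\infty\}$. It has no zeros there, equals one at infinity, and has modulus at most $17^{J+1}$. Apply Harnack's inequality to the nonnegative harmonic function
$$(J+1)\log17-\log|\det(I-R_z)|.$$
It gives $|\det(I-R_z)|\ge c_J$ on the circle $|z|=1/2$.

The Cayley–Hamilton theorem on the range of $R_z$ now yields $\|(z-Q)^{-1}\|\le C_J$ on this circle. By Cauchy's formula,
$$2\mathscr D(kt)=\|Q^k\|\le C_J2^{-k},$$
which proves the lemma. ∎

## Appendix C. Genericity of transversality

*Proof of Proposition 1.* We adapt the classical transversality argument [19] to our classes of perturbations. By Sard's theorem, $\Phi$ is Morse on an open dense set of parameters. Near such a parameter, the critical points and their local stable and unstable discs vary continuously in $C^1$.

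Exhaust the stable and unstable manifolds by the images of these compact discs under $\varphi_{\mp j}$, $j\in\mathbb N$. For each $j$, transversality of the resulting discs is an open condition. By Baire's theorem, it suffices to show that it is dense.

Let $\psi$ be smooth and vanish near the critical points. Adding $\theta\psi$ to $H$ changes $b$ by $\theta\,\Theta\nabla\psi+O(\theta^2)$. Subtracting $\theta\psi$ from $V$ has the same effect, with $\Theta=I$.

Suppose that an unstable and a stable manifold meet at $x$ and have a common unit conormal $\xi_0$ there. Let $\xi_t$ be its transport along the orbit of $x$. The derivative in $\theta$ of the relative displacement of the two manifolds, paired with $\xi_0$, is
$$\int_{\mathbb R}\xi_t\cdot(\Theta\nabla\psi)(\varphi_tx)\,dt.\tag{7}$$

The vector $b(x)$ is tangent to both manifolds, so $\xi_0\cdot b(x)=0$. Since $\xi_0\cdot\Theta\xi_0>0$, the vector $\Theta\xi_0$ is not tangent to the orbit. Moreover, $\Phi$ decreases strictly along the orbit, so the orbit meets a small neighbourhood of $x$ in a single arc.

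Choose a function that vanishes on this arc and increases in the direction $\Theta\xi_t$. Let $\psi$ be its product with a nonnegative bump function at $x$. Then (7) is positive.

For fixed $j$, the pairs $(x,\xi_0)$ form a compact set. Hence finitely many functions $\psi$ suffice to make the resulting finite-dimensional family transverse. The parametric transversality theorem gives arbitrarily small perturbations for which the discs are transverse. ∎
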